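\documentclass[12pt,a4paper]{report}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{para}[theorem]{}
\newtheorem{question}{Question}[chapter]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lengths Modulo Sums of Powers of Ideals,\\ Diophantine Equations, and Systems of Parameters}
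\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

We study the length of $A/(I_1^{n_1}+\cdots+I_t^{n_t})$, where $A$ is a Noetherian local ring and $I_1+\cdots+I_t$ has finite colength. Fields proved that the generating series of this function is rational under additional hypotheses. We determine the local rings containing $\Q$ over which it is always rational.

Chapter~\ref{ch:intro} states the questions and the results, and Chapter~\ref{ch:review} describes earlier work.

Chapter~\ref{ch:two} concerns two ideals. Let $d\ge2$ and $S=\Q[x_1,\ldots,x_d]$. For every polynomial $P$ in $d$ variables over $\Q$, we construct $(x_1,\ldots,x_d)$-primary ideals $I$ and $J$ such that, for all $n\ge1$,
\[
\lambda\big(S/(I^n+J^n)\big)=\lambda(S/I^n)-2\binom{n+d-1}{d-1}
+\#\{u\in\N^d: |u|=n,\ P(u)=0\}.
\]
Thus rationality fails for two ideals in a regular local ring of dimension two, even with equal exponents. In dimension eleven, no algorithm decides whether this function is eventually a polynomial.

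Chapter~\ref{ch:several} shows that a local ring containing $\Q$ has rational series for all families of ideals if and only if its dimension is at most one. For powers of the elements of a system of parameters, the series is always rational in dimension at most two, and it can be irrational in every higher dimension.

Chapter~\ref{ch:summary} lists some remaining questions.

\medskip
\noindent{\it Key words and phrases.} Hilbert functions; Powers of ideals; Tor; Systems of parameters; Rational generating series; Diophantine equations.

\chapter{Introduction}\label{ch:intro}

All rings are commutative and Noetherian. We write $\lambda(M)$ for the length of a module $M$ and $\N$ for the set of non-negative integers. The sum of the entries of $u\in\N^t$ is denoted by $|u|$.

\section{Powers of Two Ideals}

Let $(A,\m)$ be a local ring, and let $I$ and $J$ be $\m$-primary ideals. The lengths of $A/(I+J)^n$ and of $A/I^nJ^n$ are polynomials in $n$ for large $n$. The same holds for the length of $\Tor_i^A(A/I^n,A/J^n)$ when $i\ge2$. Each of these statements comes from a finitely generated module over a Rees algebra. No such module is available in general for the two remaining cases
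\[
\Tor_0^A(A/I^n,A/J^n)=\frac{A}{I^n+J^n},\qquad
\Tor_1^A(A/I^n,A/J^n)=\frac{I^n\cap J^n}{I^nJ^n}.
\]
J.~B.~Fields \cite{Fie02} studied the lengths of these modules and proved that their generating series are rational under additional hypotheses. His work leaves the following question.
\begin{center}
(L1)\hfill Is $\displaystyle\sum_{n\ge0}\lambda\big(A/(I^n+J^n)\big)z^n$ always a rational function?\hfill\;
\end{center}

We show that the answer is negative in a strong sense. For $P\in\Q[u_1,\ldots,u_d]$, put
\[
N_P(n):=\#\{u\in\N^d: |u|=n \mbox{ and } P(u)=0\}.
\]

\begin{theorem}[See Theorem~\ref{thm:main}]
Let $d\ge2$, $S=\Q[x_1,\ldots,x_d]$ and $P\in\Q[u_1,\ldots,u_d]$. There are $(x_1,\ldots,x_d)$-primary ideals $I,J$ of $S$ such that
\[
\lambda\big(S/(I^n+J^n)\big)-N_P(n)
\]
is a polynomial in $n$ for all large $n$.
\end{theorem}

With two variables the length can therefore detect the perfect squares, and with three it can detect the primes (Example~\ref{ex:primes}). It follows that (L1) fails over every Cohen-Macaulay local ring of dimension at least two containing $\Q$ (Corollary~\ref{cor:CM}). Moreover, the answer for a given pair of ideals is undecidable (Corollary~\ref{cor:undecidable}).

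The proof compares $I^n$ and $J^n$ modulo terms of higher order. There they become subspaces of a direct sum of copies of one Artinian algebra, indexed by the vectors $u$ with $|u|=n$. In the copy indexed by $u$, their relative position is governed by a product of unipotent elements with exponents $u_1,\ldots,u_d$. The coefficients of this product are polynomials in $u$, and we arrange that the relevant one is $P(u)$.

\section{Powers of Several Ideals}

The general problem has the following set-up.

\begin{hypothesis}\label{hyp:general}
Let $(A,\m)$ be a local ring containing $\Q$, and let $M$ be a finitely generated $A$-module. Let $I_1,\ldots,I_t\subseteq\m$ be ideals such that $M/(I_1+\cdots+I_t)M$ has finite length. For $n\in\N^t$, set
\[
H_M(n):=\lambda\big(M/(I_1^{n_1}+\cdots+I_t^{n_t})M\big),
\qquad G_M:=\sum_{n\in\N^t}H_M(n)z_1^{n_1}\cdots z_t^{n_t}.
\]
\end{hypothesis}

\begin{center}
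(L2)\hfill For which rings $A$ is $G_A$ rational for all such $I_1,\ldots,I_t$?\hfill\;
\end{center}

\begin{theorem}[See Corollary~\ref{cor:characterization}]
Let $A$ be a local ring containing $\Q$. The series $G_A$ is rational for every family of ideals as in Hypothesis~\ref{hyp:general} if and only if $\dim(A)\le1$.
\end{theorem}

\section{Powers of Systems of Parameters}

A classical special case is that of $I_i=(x_i)$, where $x_1,\ldots,x_d$ is a system of parameters of $M$. The function $H_M$ need not be eventually polynomial in this case, but one may still ask:
\begin{center}
(L3)\hfill Is the generating series of $\lambda\big(M/(x_1^{n_1},\ldots,x_d^{n_d})M\big)$ rational?\hfill\;
\end{center}
For rings containing $\Q$, the answer is affirmative if $d\le2$ and negative for every $d\ge3$; see Theorem~\ref{thm:sop}.

\chapter{Review of Literature}\label{ch:review}

\section{Hilbert Functions of Several Ideals}

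Bhattacharya \cite{Bha57} proved that $\lambda(A/I^mJ^n)$ is eventually polynomial for $\m$-primary ideals $I$ and $J$. Kodiyalam \cite{Kod93} proved polynomial growth for lengths of Tor and Ext when one argument is fixed and the other is a quotient by a power of an ideal. Fields \cite{Fie02} allowed powers in all the arguments, and obtained rational generating series in several cases, including that of monomial ideals. Theodorescu \cite{The03} gave criteria for the length of $\Tor_i^A(M/I^mM,N/J^nN)$ to be eventually polynomial in $(m,n)$.

For principal ideals in positive characteristic, $H_A$ specializes to a Hilbert-Kunz function, and irregular behaviour is well known; see Han and Monsky \cite{HM93}. It comes from the arithmetic of the characteristic. This is why we work with rings containing $\Q$. Conca \cite{Con96} studied a version of the Hilbert-Kunz function which makes sense in every characteristic.

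The ideals $I^n\cap J^n$ form a filtration which need not be Noetherian. Cutkosky and Srinivas \cite{CS93} showed that colengths in filtrations defined by divisors can have irrational leading coefficients in dimension three, so some failure of (L1) in higher dimension is to be expected. On normal surfaces in characteristic zero, however, they proved that such colengths are eventually polynomial up to a periodic term. Our examples already occur in a regular ring of dimension two.

Anick \cite{Ani85} encoded Diophantine equations in the Hilbert series of finitely presented non-commutative algebras, and deduced undecidability results. Theorem~\ref{thm:main} is an encoding of this kind by two ideals of a commutative polynomial ring.

\section{Systems of Parameters}

A question usually attributed to Sharp asks whether $\lambda(M/(x_1^{n_1},\ldots,x_d^{n_d})M)$ is a polynomial for large $n_1,\ldots,n_d$. Garc\'ia Roig and Kirby \cite{GK86} answered it negatively, and Cuong \cite{Cuo90} characterized the systems of parameters for which it is a polynomial. Morales and Quy \cite{MQ17} used idealization and Hilbert-Kunz functions to obtain irregular examples for the related length function of generalized fractions. We use idealization in the same way in Theorem~\ref{thm:sop}(ii).

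\chapter{Diophantine Equations and Powers of Two Ideals}\label{ch:two}

This chapter answers (L1). Section~\ref{sec:series} collects the facts on generating series that we need. The ideals are constructed in Section~\ref{sec:construction}, and the consequences are drawn in Section~\ref{sec:consequences}.

\section{Preliminaries on Generating Series}\label{sec:series}

\begin{para}[\textbf{D-finite Series}]\label{para:Dfinite}
A series in $\Q[[z_1,\ldots,z_t]]$ is {\it D-finite} if its partial derivatives of all orders span a finite dimensional vector space over $\Q(z_1,\ldots,z_t)$. Rational and algebraic series are D-finite. By Lipshitz \cite{Lip88,Lip89}, D-finiteness is preserved by sums, products, diagonals, Hadamard (coefficientwise) products, and the substitution $z_1=\cdots=z_t=z$. A series in one variable is D-finite if and only if its coefficients satisfy a non-trivial linear recurrence with polynomial coefficients.
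\end{para}

\begin{lemma}\label{lem:gaps}
Suppose that $\sum a_nz^n$ has infinitely many non-zero coefficients and arbitrarily long runs of zero coefficients. Then it is not D-finite.
\end{lemma}

\begin{proof}
Suppose that $p_r(n)a_{n+r}+\cdots+p_0(n)a_n=0$ for all $n$, with polynomials $p_i$ and $p_r\ne0$. For large $n$ we have $p_r(n)\neq0$. A sufficiently late run of $r$ zeros then forces all later coefficients to vanish, which is a contradiction.
\end{proof}

\section{Powers of Two Ideals: The Construction}\label{sec:construction}

Fix $d\ge2$, and set $S:=\Q[x_1,\ldots,x_d]$ and $\n:=(x_1,\ldots,x_d)$.

\begin{theorem}\label{thm:main}
For every $P\in\Q[u_1,\ldots,u_d]$, there are $\n$-primary ideals $I$ and $J$ of $S$, with generators computable from $P$, such that
\[
\lambda\big(S/(I^n+J^n)\big)=\lambda(S/I^n)-2\binom{n+d-1}{d-1}+N_P(n)
\quad\mbox{for all } n\ge1.
\]
\end{theorem}

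The first two terms on the right add up to a polynomial $h(n)$ for large $n$. Before the proof, we give two instances.

\begin{example}\label{ex:primes}
(i) Let $d=2$ and $P=u_1^2-u_1-u_2$. When $|u|=n$, the equation $P(u)=0$ says that $u_1^2=n$. So, for large $n$, the length is $h(n)+1$ if $n$ is a square and $h(n)$ otherwise.

(ii) Let $d=3$ and $P=u_1u_2-u_1-u_2-u_3$. For $n\ge2$, the number $N_P(n)$ counts the factorizations $n=u_1u_2$ with $u_1,u_2\ge2$. So a large integer $n$ is prime if and only if $\lambda(S/(I^n+J^n))=h(n)$.
\end{example}

\begin{para}[\textbf{An Artinian Algebra}]\label{para:E}
Choose an integer $e\ge3$ with $e\ge\deg(P)+2$, and write
\[
P(u)=\sum_{\alpha\in\N^d,\ |\alpha|\le e-2}c_\alpha\binom{u_1}{\alpha_1}\cdots\binom{u_d}{\alpha_d},\qquad c_\alpha\in\Q.
\]
Set $B:=\Q[y_0,y_1,\ldots,y_d]$ and $E:=B/(y_0,\ldots,y_d)^e$. We represent each element of $E$ by the unique polynomial of degree less than $e$ in its class. Let $\eta:E\to\Q$ be the linear map which sends $y_0y_1^{\alpha_1}\cdots y_d^{\alpha_d}$ to $c_\alpha$ for $|\alpha|\le e-2$, and every other monomial to zero. For $u\in\N^d$, put $\gamma_u:=\prod_{j=1}^d(1+y_j)^{u_j}$. The binomial theorem gives
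\begin{equation}\label{eq:eta}
\eta(y_0\gamma_u)=P(u).
\end{equation}
Now set
\[
E':=\Q+\big(y_0E\cap\Ker(\eta)\big).
\]
Since $y_0^2E\subseteq\Ker(\eta)$, the subspace $E'$ contains $y_0^2E$ and is a subalgebra of $E$.
\end{para}

\begin{para}[\textbf{The Ideals}]\label{para:ideals}
Put $q_i:=(2e)^{i+1}$ for $0\le i\le d$, and $D:=2e\,q_d$. Consider the Laurent monomials
\[
\psi_i:=x_1^{q_i}x_2^{1-q_i}\quad(0\le i\le d),\qquad
g_j:=x_2^Dx_j^D\quad(1\le j\le d).
\]
For $u\in\N^d$ and $\beta\in\N^{d+1}$, the Laurent monomial $g^u\psi^\beta$ has degree $2D|u|+|\beta|$. If $|\beta|<2e$, then $g_j\psi^\beta$ lies in $S$, because its exponent of $x_2$ is at least $D-(2e-1)(q_d-1)>0$. For $\varphi\in B$, we write $\varphi(\psi)$ for $\varphi(\psi_0,\ldots,\psi_d)$. Define the following ideals of $S$, where $j$ runs from $1$ to $d$:
\begin{align*}
K&:=\big(g_j\psi^\beta: |\beta|<e\big),\\
I&:=\n K+\n^{2D+e}+\big(g_j\,a(\psi): a\in E'\big),\\
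J_0&:=\big(g_j(1+\psi_j),\ g_j(1+\psi_j)\psi_0\big),\\
J&:=J_0+\n I.
\end{align*}
Both $I$ and $J$ are $\n$-primary. Note that $g_j\in I$, that $J_0\subseteq K$ because $e\ge3$, and that $I$ and $K$ are contained in $\n^{2D}$.
\end{para}

We deduce the theorem from the next lemma, whose proof is given afterwards.

\begin{lemma}\label{lem:structure}
Let $n\ge1$.
\begin{enumerate}[{\rm(i)}]
\item $\n K^n\subseteq I^n$.
\item There is an injective linear map
\[
\Phi:\bigoplus_{|u|=n}E/E'\longrightarrow S/I^n,\qquad (a_u)_u\longmapsto\sum_{|u|=n}g^ua_u(\psi).
\]
\item Let $|u|=n$, and let $\varphi\in B$ have degree at most $n(e-1)$. Then the class of $g^u\varphi(\psi)$ in $S/I^n$ is the image under $\Phi$ of the class of $\varphi$ in the summand indexed by $u$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\le i<n$, Lemma~\ref{lem:structure}(i) gives
\[
(\n I)^iJ_0^{n-i}\subseteq I^i\,\n K^{n-i}\subseteq I^n.
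\]
Also $(\n I)^n\subseteq I^n$. Hence $I^n+J^n=I^n+J_0^n$. The ideal $J_0^n$ is generated by the elements
\[
g^u\gamma_u(\psi)\psi_0^{\,i},\qquad |u|=n,\quad 0\le i\le n.
\]
As $\n J_0^n\subseteq I^n$, their classes span $(I^n+J^n)/I^n$ over $\Q$. The polynomial $y_0^i\gamma_u$ has degree at most $2n\le n(e-1)$. By parts (ii) and (iii) of the lemma, we obtain
\[
(I^n+J^n)/I^n\cong\bigoplus_{|u|=n}V_u,
\]
where $V_u\subseteq E/E'$ is spanned by the classes of $y_0^i\gamma_u$ for $0\le i\le n$.

For $i\ge2$ these classes vanish. By \eqref{eq:eta}, the class of $y_0\gamma_u$ vanishes if and only if $P(u)=0$. Finally, $\gamma_u$ has the non-zero linear part $u_1y_1+\cdots+u_dy_d$. So it lies outside $\Q+y_0E$, which contains both $E'$ and $y_0\gamma_u$. Thus $V_u$ has dimension $1$ if $P(u)=0$ and dimension $2$ otherwise. Summing over $u$, we get
\[
\lambda\big((I^n+J^n)/I^n\big)=2\binom{n+d-1}{d-1}-N_P(n),
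\]
which is the required formula.
\end{proof}

The exponents $q_i$ and $D$ were chosen for the sake of the following observation.

\begin{lemma}\label{lem:divide}
Let $|u|=|u'|\ge1$ and $|\beta|,|\beta'|<e$. If $g^{u'}\psi^{\beta'}$ divides $g^u\psi^\beta$ in $S$, then $u=u'$ and $\beta=\beta'$.
\end{lemma}

\begin{proof}
The quotient is a monomial of $S$ of degree $|\beta|-|\beta'|<e$. Its exponent of $x_1$ is
\[
D(u_1-u_1')+\sum_iq_i\beta_i-\sum_iq_i\beta_i'.
\]
This is a multiple of $2e$ lying between $0$ and $e-1$, so it is zero. Both sums lie between $0$ and $D-1$, and hence they are equal. Uniqueness of expansions in base $2e$ gives $\beta=\beta'$. The quotient now has degree zero, so $g^u=g^{u'}$. Since $|u|=|u'|$, it follows that $u=u'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
The ideal $K^n$ is generated by the monomials $g^u\psi^\beta$ with $|u|=n$ and $|\beta|\le n(e-1)$. We first show that
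\begin{equation}\label{eq:high}
g^u\psi^\beta\in I^n\quad\mbox{if } |u|=n \mbox{ and } e\le|\beta|\le n(e-1).
\end{equation}
Put $r:=\lfloor|\beta|/e\rfloor$, so that $1\le r\le n$. Write $\beta=\beta^{(1)}+\cdots+\beta^{(r)}$ with $e\le|\beta^{(l)}|<2e$ for every $l$. Then $g^u\psi^\beta$ is a product of $r$ factors of the form $g_j\psi^{\beta^{(l)}}$ and $n-r$ factors of the form $g_j$. Factors of the first kind lie in $\n^{2D+e}\subseteq I$, and those of the second kind lie in $I$. This proves \eqref{eq:high}.

(i) By \eqref{eq:high}, we need only consider the generators with $|\beta|<e$. For these,
\[
\n\,g^u\psi^\beta\subseteq\n K\,(g_1,\ldots,g_d)^{n-1}\subseteq I^n.
\]

(ii) If $a\in E'$, then $g^ua(\psi)$ is the product of some $g_ja(\psi)$ with $n-1$ of the elements $g_1,\ldots,g_d$. So it lies in $I^n$, and $\Phi$ is well defined.

By Lemma~\ref{lem:divide}, the monomials $g^u\psi^\beta$ with $|u|=n$ and $|\beta|<e$ are distinct. Let
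\[
\pi:S\longrightarrow\bigoplus_{|u|=n}E
\]
be the linear map which sends such a monomial to $y^\beta$ in the summand indexed by $u$, and every other monomial to zero. Since $\pi\big(\sum g^ua_u(\psi)\big)=(a_u)_u$, it is enough to show that $\pi(I^n)\subseteq\bigoplus E'$.

The map $\pi$ vanishes on $\n^{2Dn+e}$ for reasons of degree. It also vanishes on $\n K^n$. Indeed, a monomial of $\n K^n$ is a proper multiple of some generator $g^{u'}\psi^{\beta'}$ of $K^n$. If it were equal to $g^u\psi^\beta$ with $|u|=n$ and $|\beta|<e$, then comparison of degrees would give $|\beta'|<e$, contrary to Lemma~\ref{lem:divide}.

As a vector space, $I$ is the sum of $\n K$, of $\n^{2D+e}$, and of the span of the elements $g_ja(\psi)\in K$ with $a\in E'$. Therefore, modulo $\n K^n+\n^{2Dn+e}$, the ideal $I^n$ is spanned by the elements
\[
g^ua_1(\psi)\cdots a_n(\psi),\qquad |u|=n,\quad a_1,\ldots,a_n\in E'.
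\]
The map $\pi$ sends this element to the product $a_1\cdots a_n\in E$ in the summand indexed by $u$. This product lies in $E'$, because $E'$ is a subalgebra.

(iii) By \eqref{eq:high}, the terms of $\varphi$ of degree at least $e$ contribute nothing modulo $I^n$.
\end{proof}

\section{Powers of Two Ideals: Irrationality and Undecidability}\label{sec:consequences}

\begin{corollary}\label{cor:CM}
Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d\ge2$ containing $\Q$. There are $\m$-primary ideals $I$ and $J$ such that, for $i=0$ and $i=1$, neither of the series
\[
\sum_{n}\lambda\big(\Tor_i^A(A/I^n,A/J^n)\big)z^n,\qquad
\sum_{m,n}\lambda\big(\Tor_i^A(A/I^m,A/J^n)\big)z_1^mz_2^n
\]
is D-finite. In particular, they are neither rational nor algebraic.
\end{corollary}

\begin{proof}
Take $P=(u_1^2-u_1-u_2)^2+u_3^2+\cdots+u_d^2$. Then $N_P$ is the characteristic function of the squares. A system of parameters of $A$ defines a local homomorphism $S_{\n}\to A$, which is flat by \cite[Theorem~23.1]{Mat86}. Let $I$ and $J$ be the extensions to $A$ of the ideals of Theorem~\ref{thm:main}. Extension multiplies colengths by $c:=\lambda(A/\n A)$. So $\lambda(A/(I^n+J^n))-cN_P(n)$ is eventually polynomial. The same holds with $\Tor_1$ in place of $\Tor_0$, because
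\[
\lambda\left(\frac{I^n\cap J^n}{I^nJ^n}\right)
=\lambda\big(A/(IJ)^n\big)-\lambda(A/I^n)-\lambda(A/J^n)+\lambda\big(A/(I^n+J^n)\big).
\]
Thus the first series is the sum of a rational series and $c\sum_rz^{r^2}$. It is not D-finite by Lemma~\ref{lem:gaps}. Since it is the diagonal of the second series, the second is not D-finite either.
\end{proof}

\begin{corollary}\label{cor:undecidable}
Let $S=\Q[x_1,\ldots,x_{11}]$. No algorithm decides, from generators of two $\n$-primary ideals $I$ and $J$, whether $\lambda(S/(I^n+J^n))$ is eventually polynomial in $n$. Likewise, no algorithm decides whether its generating series is rational.
\end{corollary}

\begin{proof}
By Matiyasevich's theorem on nine unknowns (see \cite{Jon82}), no algorithm decides whether a given $F\in\Z[u_1,\ldots,u_9]$ has a zero in $\N^9$. Apply Theorem~\ref{thm:main} to
\[
P:=F^2+(u_1+\cdots+u_{11}-u_{10}^2)^2.
\]
If $F$ has no zero, then $N_P=0$. In this case the length is eventually polynomial and its series is rational.

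Suppose that $F$ has a zero $(u_1,\ldots,u_9)$. We have $N_P(n)=0$ unless $n$ is a square. For large $r$, the choice $u_{10}=r$ and $u_{11}=r^2-r-(u_1+\cdots+u_9)$ shows that $N_P(r^2)>0$. By Lemma~\ref{lem:gaps}, the generating series of the length is not rational, and so the length is not eventually polynomial.
\end{proof}

\chapter{Rationality for Powers of Several Ideals}\label{ch:several}

This chapter answers (L2) and (L3). We prove rationality in dimension one in Section~\ref{sec:one}, and we show in Section~\ref{sec:higher} that it fails over every ring of higher dimension containing $\Q$. Section~\ref{sec:sop} applies both results to systems of parameters.

\section{Several Ideals: Dimension One}\label{sec:one}

\begin{para}[\textbf{Piecewise Polynomial Functions}]\label{para:piecewise}
A subset of $\N^t$ is a {\it Presburger set} if it is first-order definable in $(\N,+)$. These sets include the solution sets of linear inequalities and congruences, and they are closed under Boolean operations and projections. We call a function on $\N^t$ {\it piecewise polynomial} if $\N^t$ has a finite partition into Presburger sets, on each of which the function agrees with a polynomial over $\Q$.

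For a Presburger set $\Pi$, the series $\sum_{n\in\Pi}z^n$ is rational; see \cite{Woo15}. Applying the operators $z_i\,\partial/\partial z_i$, one sees that every piecewise polynomial function has a rational generating series.
\end{para}

\begin{para}[\textbf{The Skolem-Mahler-Lech Theorem}]\label{para:SML}
Over a field of characteristic zero, the set of zeros of a linear recurrence sequence is the union of a finite set and finitely many arithmetic progressions \cite{Lec53}. Sums and products of linear recurrence sequences are again such sequences. Applying the theorem to minors, we see that if the entries of a matrix of fixed size are linear recurrence sequences in $w$, then its rank is eventually periodic in $w$.
\end{para}

Periodicity arguments of this type are familiar for functions of one exponent; compare \cite{CS93}. The point of the next proof is that, in dimension one, several exponents interact only along lines.

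\begin{theorem}\label{thm:one}
With Hypothesis~\ref{hyp:general}, assume that $\dim(M)\le1$. Then $H_M$ is piecewise polynomial, and hence $G_M$ is rational.
\end{theorem}

The following example, based on Lech's recurrence \cite{Lec53}, shows that an assumption on the characteristic is needed.

\begin{example}
Let $k=\mathbb{F}_p(a)$ with $a$ transcendental, and let $A=k[[t_1,t_2,t_3]]/(t_it_j:i\ne j)$. Put $x=t_1+t_3$, $y=t_2+at_3$ and $z=t_1+t_2+(1+a)t_3$. For $n\ge1$, the ideal $(x^n,y^n,z^n)$ contains $\m^{n+1}$. Its three generators are linearly dependent if and only if $(1+a)^n=1+a^n$. So its colength is $3n-1$ if $n$ is a power of $p$, and $3n-2$ otherwise. By \ref{para:Dfinite} and Lemma~\ref{lem:gaps}, the series $G_A$ is not rational.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
{\bf Step 1: Reductions.} We use induction on $t$, the case $t=0$ being trivial. As in \cite[Section~5.3]{Gho17}, small exponents are handled by fixing one of them. On the slice $n_i=a$, the function $H_M$ is the function attached to $M/I_i^aM$ and the other $t-1$ ideals. So it suffices to treat the vectors $n$ with all $n_i\ge c$, where $c$ may be chosen as large as we like.

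By the Artin-Rees Lemma, $\m^cM\cap H^0_{\m}(M)=0$ for large $c$. Passing to $M/H^0_{\m}(M)$ then changes $H_M$ by a constant. So we may assume that $M$ is Cohen-Macaulay of dimension one, that $A$ is complete, and that $\ann_A(M)=0$.

Let $k$ be a coefficient field of $A$, and choose $T=k[[\tau]]\subseteq A$ over which $A$ is finite. Then $M$ is free over $T$, and lengths are dimensions over $k$. We have
\[
M[1/\tau]=\bigoplus_{\p}M_{\p},
\]
where $\p$ runs over the minimal primes of $A$. The residue field of $A_{\p}$ is a finite extension of $k((\tau))$. Let $v_{\p}$ be the extension of the $\tau$-adic valuation to this field. For $x\in\m$, we have $v_{\p}(x)\in\Q_{>0}\cup\{\infty\}$.

Since $k$ is infinite and $\dim(A)=1$, each $I_i$ has a principal reduction $(x_i)$. Enlarge $c$ so that $I_i^{c+1}=x_iI_i^c$, and so that $I_i^cA_{\p}=0$ whenever $I_i\subseteq\p$. Let
\[
\mathcal{E}:=\{(i,\p):I_i\not\subseteq\p\}=\{(i,\p):v_{\p}(x_i)<\infty\}.
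\]
Every $\p$ occurs in some pair of $\mathcal{E}$, since $I_1+\cdots+I_t$ is $\m$-primary. Choose $q\ge1$ such that $s_{i\p}:=q\,v_{\p}(x_i)$ is an integer for all $(i,\p)\in\mathcal{E}$.

Write $n_i=c+r_i+qm_i$ with $0\le r_i<q$, and fix $r_1,\ldots,r_t$. Put $M_i:=I_i^{c+r_i}M$. It remains to prove that $\lambda(M/\Sigma(m))$ is a piecewise polynomial function of $m\in\N^t$, where
\[
\Sigma(m):=\sum_{i=1}^tx_i^{qm_i}M_i.
\]

{\bf Step 2: Passage to a finite dimensional space.} For $(i,\p)\in\mathcal{E}$, let $\epsilon_{i\p}:=x_i^q/\tau^{s_{i\p}}\in A_{\p}$. Its image in the residue field has valuation zero, and $\p A_{\p}$ is nilpotent. Hence $\epsilon_{i\p}$ and its inverse are integral over $T$. Let $\Lambda_{\p}$ be the module generated by the image of $M$ in $M_{\p}$ over the ring $T[\epsilon_{i\p}^{\pm1}:(i,\p)\in\mathcal{E}]$. It is a finitely generated free $T$-module, on which every $\epsilon_{i\p}$ acts bijectively.

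The module $M$ has finite colength in $\Lambda:=\bigoplus_{\p}\Lambda_{\p}$. Moreover, $M_i[1/\tau]$ is the sum of those $M_{\p}$ with $(i,\p)\in\mathcal{E}$. So there is $b\ge1$ such that $\tau^b\Lambda_{\p}\subseteq M_i$ for all $(i,\p)\in\mathcal{E}$. Set
\[
\mu_{\p}(m):=\min\{m_is_{i\p}:(i,\p)\in\mathcal{E}\}.
\]
Then
\[
\bigoplus_{\p}\tau^{\mu_{\p}(m)+b}\Lambda_{\p}\ \subseteq\ \Sigma(m)\ \subseteq\ \bigoplus_{\p}\tau^{\mu_{\p}(m)}\Lambda_{\p}.
\]

Put $W_{\p}:=\Lambda_{\p}/\tau^b\Lambda_{\p}$ and $W:=\bigoplus_{\p}W_{\p}$, and let $U_i$ be the image of $M_i$ in $W$. Set
\[
\delta_{i\p}(m):=\min\{b,\ m_is_{i\p}-\mu_{\p}(m)\}\quad\mbox{for }(i,\p)\in\mathcal{E}.
\]
For the other pairs, set $\delta_{i\p}(m):=b$ and $\epsilon_{i\p}:=1$. Let $\theta_i(m)$ be the endomorphism of $W$ which acts on $W_{\p}$ as $\tau^{\delta_{i\p}(m)}\epsilon_{i\p}^{m_i}$. Dividing the component indexed by $\p$ by $\tau^{\mu_{\p}(m)}$, we find that
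\begin{equation}\label{eq:lattice}
\lambda\big(M/\Sigma(m)\big)=\sum_{\p}\mu_{\p}(m)\rank_T(\Lambda_{\p})-\dim_k(\Lambda/M)+\rho(m),
\end{equation}
where $\rho(m)$ is the codimension of $\sum_i\theta_i(m)U_i$ in $W$. The functions $\mu_{\p}$ are piecewise polynomial, and $\rho$ is bounded. So it suffices to show that the level sets of $\rho$ are Presburger sets.

{\bf Step 3: Reduction to one parameter.} The array $\delta(m)=(\delta_{i\p}(m))$ takes finitely many values. Fix a value $\delta$, and let $\Pi$ be the Presburger set on which it is taken. Form the bipartite graph whose vertices are the indices $i$ and the primes $\p$, with an edge between $i$ and $\p$ when $\delta_{i\p}<b$. For $m\in\Pi$, the map $\theta_i(m)$ vanishes on $W_{\p}$ unless $i$ and $\p$ are adjacent. Hence, on $\Pi$, we have $\rho=\sum_C\rho_C$. Here $C$ runs over the connected components which contain a prime, and $\rho_C(m)$ is the codimension of
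\[
\sum_{i\in C}\theta_i(m)U_i\quad\mbox{in}\quad\bigoplus_{\p\in C}W_{\p}.
\]
Each such component contains an index, by the definition of $\mu_{\p}$.

Along an edge we have $m_is_{i\p}=\mu_{\p}(m)+\delta_{i\p}$, with $s_{i\p}>0$. Since $C$ is connected, the vectors $(m_i)_{i\in C}$ with $m\in\Pi$ lie on one line, whose direction has positive rational entries. Thus there are integers $a_i\ge0$ and $a_i'>0$ such that each of these vectors has the form $(a_i+wa_i')_{i\in C}$ with $w\in\N$.

Now $\rho_C(m)$ is the codimension of the column space of a matrix of fixed size over $k$. Its entries are fixed linear combinations of entries of the $w$th powers of the matrices of $\epsilon_{i\p}^{a_i'}$ on $W_{\p}$. So they are linear recurrence sequences in $w$. By \ref{para:SML}, $\rho_C$ is eventually periodic in $w$. Its level sets in $\Pi$ are therefore Presburger sets, and so are those of $\rho$.
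\end{proof}

\section{Several Ideals: Higher Dimension}\label{sec:higher}

Corollary~\ref{cor:CM} uses flatness, and so it applies only to Cohen-Macaulay rings. For arbitrary rings we use principal ideals and the polynomial
\[
f(x,y):=x^7+y^5-x^6y+x^2y^4.
\]

\begin{theorem}\label{thm:principal}
Let $A$ be a local ring of dimension $d\ge2$ containing $\Q$, and let $x_1,\ldots,x_d$ be any system of parameters. Then the series $G_A$ of the $d+1$ principal ideals
\[
(x_1),\ \ldots,\ (x_d),\ \big(f(x_1,x_2)\big)
\]
is not D-finite.
\end{theorem}

The proof rests on the following congruence.

\begin{lemma}\label{lem:congruence}
For all $u,v\in\N$, we have in $\Q[x,y]$
\[
f^{u+v+1}\equiv\frac{(u+v+1)!}{u!\,v!}\cdot\frac{3v-u(u-1)}{6}\;x^{7u+4}y^{5v+3}
\mod\big(x^{7u+5},\,y^{5v+4}\big).
\]
\end{lemma}

\begin{proof}
The multinomial expansion has terms $(x^7)^p(y^5)^q(-x^6y)^i(x^2y^4)^j$ with $p+q+i+j=u+v+1$. Such a term lies outside the ideal exactly when
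\[
7p+6i+2j\le7u+4\quad\mbox{and}\quad5q+i+4j\le5v+3.
\]
Adding five times the first inequality to seven times the second gives $2i+3j\le6$. This leaves seven pairs $(i,j)$, with the following upper bounds for $p$ and $q$:
\[
\begin{array}{c|ccccccc}
(i,j)&(0,0)&(1,0)&(2,0)&(0,1)&(1,1)&(3,0)&(0,2)\\ \hline
p\le&u&u-1&u-2&u&u-1&u-2&u\\
q\le&v&v&v&v-1&v-1&v&v-1
\end{array}
\]
In the first five cases $p+q+i+j\le u+v$, which is impossible. In the last two cases both bounds must be attained, and the monomial is $x^{7u+4}y^{5v+3}$. The two coefficients are
\[
-\frac{(u+v+1)!}{u!\,v!}\cdot\frac{u(u-1)}{6}\qquad\mbox{and}\qquad\frac{(u+v+1)!}{u!\,v!}\cdot\frac{v}{2}.
\]
These expressions vanish when $u<2$ and when $v=0$ respectively, which are the cases where the corresponding term is absent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
For $u,v\in\N$, set
\[
\q_{u,v}:=\big(x_1^{7u+5},x_2^{5v+4},x_3,\ldots,x_d\big),\qquad
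\sigma_{u,v}:=x_1^{7u+4}x_2^{5v+3},
\]
and let $L(u,v):=\lambda\big(A/(\q_{u,v}:\sigma_{u,v})\big)$. Hochster's monomial theorem for local rings containing a field \cite{Hoc73} states that $(x_1\cdots x_d)^r\notin(x_1^{r+1},\ldots,x_d^{r+1})$ for all $r$. It implies that $\sigma_{u,v}\notin\q_{u,v}$, so $L(u,v)\ge1$. The ideals $(\q_{u,v}:\sigma_{u,v})$ increase with $u$ and with $v$. Hence there is $u_0$ such that $L(u,v)$ has a constant value $L\ge1$ for all $u,v\ge u_0$.

Put $n(u,v):=(7u+5,\,5v+4,\,1,\ldots,1,\,u+v+2)\in\N^{d+1}$. Since $f\in(x,y)$, Lemma~\ref{lem:congruence} shows that $f(x_1,x_2)^{u+v+2}\in\q_{u,v}$. So the coefficient of $z^{n(u,v)}$ in $(1-z_{d+1})G_A$ is the length of the submodule of $A/\q_{u,v}$ generated by $f(x_1,x_2)^{u+v+1}$. For $u,v\ge u_0$, the lemma shows that this length is $0$ if $3v=u(u-1)$, and $L$ otherwise.

Suppose that $G_A$ is D-finite. The series $R:=\sum_{u,v\ge u_0}z^{n(u,v)}$ is rational. Subtract the Hadamard product of $R$ and $(1-z_{d+1})G_A$ from $L\cdot R$, and then set all the variables equal to $z$. When $3v=u(u-1)$, we have $|n(u,v)|=2u^2+6u+d+9$. So \ref{para:Dfinite} shows that
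\[
L\sum_uz^{2u^2+6u+d+9}
\]
is D-finite, where $u$ runs over all sufficiently large integers congruent to $0$ or $1$ modulo $3$. This contradicts Lemma~\ref{lem:gaps}.
\end{proof}

Theorems~\ref{thm:one} and \ref{thm:principal} together answer (L2).

\begin{corollary}\label{cor:characterization}
For a local ring $A$ containing $\Q$, the following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $\dim(A)\le1$.
\item $G_M$ is rational for all $M$ and $I_1,\ldots,I_t$ as in Hypothesis~\ref{hyp:general}.
\item $G_A$ is D-finite for all proper principal ideals $I_1,\ldots,I_t$ whose sum has finite colength.
\end{enumerate}
\end{corollary}

\section{Several Ideals: Systems of Parameters}\label{sec:sop}

\begin{theorem}\label{thm:sop}
In Hypothesis~\ref{hyp:general}, take $t=d=\dim(M)$ and $I_i=(x_i)$, where $x_1,\ldots,x_d$ is a system of parameters of $M$.
\begin{enumerate}[{\rm(i)}]
\item If $d\le2$, then $H_M$ is piecewise polynomial, and $G_M$ is rational.
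\item For every $d\ge3$, there is a complete local ring $A\supseteq\Q$ of dimension $d$ with a system of parameters for which $G_A$ is not D-finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm:one}, we may assume that $d=2$. The same theorem, applied to $M/x_i^aM$, handles each slice $n_i=a$. As in Step~1 of its proof, we may therefore assume that $A$ is complete and that $H^0_{\m}(M)=0$.

Let $k$ be a coefficient field. Then $M$ is a finitely generated module of positive depth over $Q:=k[[x_1,x_2]]$. So it has a resolution
\[
0\longrightarrow F_1\stackrel{\partial}{\longrightarrow}F_0\longrightarrow M\longrightarrow0
\]
by finitely generated free $Q$-modules. Let $\q:=(x_1^{n_1},x_2^{n_2})$ with $n_1,n_2\ge1$. The ring $Q/\q$ is Gorenstein of length $n_1n_2$. Hence the kernel of $\partial\otimes Q/\q$ has the same length as the cokernel of its transpose. That cokernel is $N/\q N$, where $N:=\Ext^1_Q(M,Q)$. It follows that
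\[
\lambda(M/\q M)=n_1n_2\rank_Q(M)+\lambda(N/\q N).
\]
Since $N$ is a torsion $Q$-module, its dimension is at most one. Theorem~\ref{thm:one} applies to the last term.

(ii) Let $Q:=\Q[[x_1,\ldots,x_d]]$ and $Q':=Q/(x_d-f(x_1,x_2))$. Let $A$ be the idealization
\[
A:=Q\ltimes Q'=Q[\varepsilon]/\big(\varepsilon^2,\ \varepsilon(x_d-f(x_1,x_2))\big).
\]
Then $x_1,\ldots,x_d$ is a system of parameters of $A$, and
\[
H_A(n)=n_1\cdots n_d+\lambda\Big(\Q[[x_1,\ldots,x_{d-1}]]\big/\big(x_1^{n_1},\ldots,x_{d-1}^{n_{d-1}},f(x_1,x_2)^{n_d}\big)\Big).
\]
The first term has a rational generating series. Since $d-1\ge2$, the series of the second term is not D-finite by Theorem~\ref{thm:principal}.
\end{proof}

\begin{remark}
If $M/(x_1,x_2)M$ has finite length, then either $\dim(M)\le1$ or $x_1,x_2$ is a system of parameters of $M$. So, over a ring containing $\Q$, two principal ideals always have a rational series. The three principal ideals in the case $d=2$ of Theorem~\ref{thm:principal} are therefore as few as possible.
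\end{remark}

\chapter{Summary and Conclusions}\label{ch:summary}

For local rings containing $\Q$, the series of lengths modulo sums of powers are all rational exactly in dimension at most one. For systems of parameters, rationality holds in dimension at most two and can fail in every higher dimension. In a polynomial ring in $d\ge2$ variables, the function $\lambda(S/(I^n+J^n))$ can count the solutions of any polynomial equation in $d$ unknowns.

Our examples with two ideals require a Cohen-Macaulay ring, while Theorem~\ref{thm:principal} uses $d+1$ ideals.

\begin{question}
Does every local ring of dimension at least two containing $\Q$ have two ideals for which (L1) fails?
\end{question}

In Theorem~\ref{thm:main} we have $\n J^n\subseteq I^n$ for all $n$, so $J$ is integral over $I$. The irregular term therefore disappears if $I$ is replaced by its integral closure.

\begin{question}
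Which counting functions $N_P$ can occur when $I$ and $J$ are required to be integrally closed, or to be prime?
\end{question}

\end{document}
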